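\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{ex}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\dfn}{\textbf}
\newcommand{\jC}{\mathfrak{C}}
\newcommand{\jCn}{\mathfrak{C}^{nec}}
\newcommand{\jCh}{\mathfrak{C}^{hoc}}
\newcommand{\Nec}{\mathcal{N}ec}
\newcommand{\sSet}{s\mathcal{S}et}
\newcommand{\sCat}{s\mathcal{C}at}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ovcat}{\downarrow}
\newcommand{\bd}[1]{\partial\Delta^{#1}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{A short proof of the necklace theorem for rigidification}
\author{Claude}
\date{Autonomous unpublished manuscript}

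\begin{abstract}
Dugger and Spivak proved that Lurie's rigidification of a simplicial set
is weakly equivalent to a simplicial category built from necklaces. We
give a short proof, which also replaces their zig-zag by a single natural
map. The point is that the necklace construction preserves colimits,
because a chain of necklace maps splits uniquely into indecomposable
pieces. This reduces the theorem to the case of a simplex.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In a quasi-category, composites exist but are unique only up to homotopy.
Lurie's rigidification functor \cite{L} replaces a quasi-category, or
indeed any simplicial set $S$, by a simplicial category $\jC(S)$, where
composition is strict. It is defined as a colimit, from which the mapping
spaces are hard to read off. Dugger and Spivak \cite{DS1} built a second
simplicial category $\jCn(S)$, whose mapping spaces are nerves of
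categories of necklaces in $S$. Their main theorem says that $\jCn(S)$ and
$\jC(S)$ are naturally weakly equivalent.

In this paper we give a short proof of that theorem. We show that $\jCn$
preserves colimits and cofibrations, just as $\jC$ does. The two functors
can then be compared one cell at a time, and for a single simplex the
comparison is immediate.

The original proof \cite[\S\S4--5]{DS1} has three steps. It presents the
simplices of $\jC(S)(a,b)$ as equivalence classes of necklaces with flags
of vertices, finds a normal form in each class, and uses the normal forms
to show that a certain colimit is a homotopy colimit. Haderi \cite{Ha} and
Sukowski-Bang \cite{S} have given other derivations of the first step. Here
none of the three is needed. In exchange we use the existence of Bergner's
model structure, which \cite{DS1} needs only for its applications.

By $\infty$-categorical methods, Barkan and Steinebrunner \cite{BS} prove a
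necklace formula for the Segal space generated by a simplicial space. To
turn this into a statement about $\jC$ one must already know that $\jC(S)$
models the $\infty$-category generated by $S$. That is supplied by Lurie's
Quillen equivalence, which is itself reproved by means of necklaces in
\cite{DS2}. Our argument does not use it.

\subsection{The necklace model}\label{se:model}
A \dfn{necklace} is a simplicial set
\[ T=\Delta^{n_1}\vee\cdots\vee\Delta^{n_r},\qquad r\geq 0,\quad n_i\geq 1, \]
in which each simplex ends at the vertex where the next begins; for $r=0$ we
mean $\Delta^0$. Write $\alpha$ and $\omega$ for its first and last
vertices. Necklaces form a category $\Nec$, whose morphisms are the
simplicial maps preserving $\alpha$ and $\omega$. We take one object for
each sequence $(n_1,\ldots,n_r)$, so that the wedge is strictly associative
with unit $\Delta^0$.

For vertices $a,b$ of a simplicial set $S$, let $(\Nec\ovcat S)_{a,b}$ be
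the category of necklaces $T$ equipped with a map $T\to S$ taking
$\alpha,\omega$ to $a,b$. The simplicial category $\jCn(S)$ has object set
$S_0$ and mapping spaces
\[ \jCn(S)(a,b)=N(\Nec\ovcat S)_{a,b}. \]
Composition is given by the wedge.

\begin{thm}\label{th:main}
For every simplicial set $S$ there is a weak equivalence of simplicial
categories $\lambda_S\colon\jCn(S)\to\jC(S)$, which is natural in $S$ and
is the identity on objects.
\end{thm}

This implies \cite[Theorem 1.2]{DS1}, which asserts the existence of a
natural zig-zag. In Theorem~\ref{th:hoc} we also recover the more precise
\cite[Theorem 5.2]{DS1}, which concerns one particular zig-zag. Both are
deduced from the following result and its proof.

\begin{thm}\label{th:colim}
The functor $\jCn\colon\sSet\to\sCat$ preserves all colimits and takes
monomorphisms to cofibrations.
\end{thm}

To our knowledge Theorem~\ref{th:colim} is new, as is the unique
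factorization behind it (Proposition~\ref{pr:atoms}). The plan of the proof
is borrowed from the classical argument that the last vertex map
$N(\Delta\ovcat S)\to S$ is a weak equivalence; see \cite[\S7.3]{C}. The
material of Section~\ref{se:background} is standard, and we include proofs
so that nothing depends on the results of \cite{DS1}.

\subsection{Notation and terminology}
We write $\sSet$ for the category of simplicial sets, $\sCat$ for that of
small simplicially enriched categories, and $N$ for the ordinary nerve. Weak
homotopy equivalences of simplicial sets are called Kan equivalences. An
\dfn{$n$-arrow} of a simplicial category $\cB$ is an $n$-simplex of one of
its mapping spaces. The $n$-arrows form a category $\cB_n$ with the same
objects as $\cB$. Graphs are directed, and may have loops and multiple
edges.

\section{Background on simplicial categories}\label{se:background}

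This section explains why a comparison of two suitable functors
$\sSet\to\sCat$ can be checked on simplices, and verifies that $\jC$ is such
a functor. Necklaces play no part in it.

\subsection{Cellular functors}
A map of simplicial categories is a \dfn{weak equivalence} if it is a Kan
equivalence on each mapping space and is essentially surjective after
applying $\pi_0$. For a simplicial set $K$, let $U(K)$ be the simplicial
category with objects $0$ and $1$, mapping space $K$ from $0$ to $1$, and no
other non-identity arrows. We quote two results.
\begin{enumerate}
\item \cite[Theorem 1.1 and \S1]{B} There is a model structure on $\sCat$
with these weak equivalences, in which $\emptyset\to *$ and the maps
$U(\bd{p})\to U(\Delta^p)$, $p\geq0$, are cofibrations.
\item The gluing lemma \cite[Lemma 5.2.6]{Ho}. In any model category,
consider two diagrams of cofibrant objects of the form $B\leftarrow A\to C$,
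with $A\to B$ a cofibration in both. An objectwise weak equivalence between
them induces a weak equivalence of pushouts.
\end{enumerate}

Call a functor $F\colon\sSet\to\sCat$ \dfn{cellular} if it preserves
colimits and $F(\bd{k})\to F(\Delta^k)$ is a cofibration for every
$k\geq0$. Such a functor takes all monomorphisms to cofibrations, so its
values are cofibrant.

\begin{lemma}\label{le:compare}
Let $\phi\colon F\to F'$ be a natural transformation of cellular functors.
If $\phi$ is a weak equivalence at every $\Delta^k$, then it is a weak
equivalence at every simplicial set $S$.
\end{lemma}

\begin{proof}
For finite $S$, use induction on the dimension $k$ of $S$, and then on the
number of nondegenerate $k$-simplices. The case $S=\emptyset$ is trivial.
Otherwise $S=S'\amalg_{\bd{k}}\Delta^k$, where $\phi$ is already known to be
a weak equivalence at $S'$, $\bd{k}$ and $\Delta^k$, and the gluing lemma
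applies.

A general $S$ is the filtered colimit of its finite simplicial subsets.
Filtered colimits in $\sCat$ are computed on objects and on mapping spaces.
They preserve weak equivalences, since filtered colimits in $\sSet$ preserve
Kan equivalences.
\end{proof}

\subsection{Free inclusions}\label{se:free}
Colimits in $\sCat$ are computed degreewise: the functors
$\cB\mapsto\cB_n$ preserve colimits and jointly detect them. Colimits of
graphs are computed separately on vertices and edges, and are preserved by
the free category functor, which is a left adjoint. So colimits are easy to
handle when every $\cB_n$ is free. The same is true of cofibrations.

Say that an inclusion $\cA\subseteq\cB$ of simplicial categories is
\dfn{free} if
\begin{enumerate}
\item each $\cB_n$ is the free category on a graph $G_n$,
\item each $\cA_n$ is the subcategory generated by a subgraph of $G_n$, and
\item the degeneracies take edges of $G_n$ to edges of $G_{n+1}$.
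\end{enumerate}

\begin{lemma}\label{le:free}
Every free inclusion is a cofibration.
\end{lemma}

This goes back to Dwyer and Kan \cite[\S7]{DK}; see also the simplicial
computads of Riehl and Verity \cite[\S2]{RV1}. The proof is a skeletal
filtration, and is recalled in Appendix~\ref{se:appendix}.

\subsection{The functor $\jC$}
For $i,j\in[k]$, let $P_{i,j}$ be the poset of subsets of $[k]$ with least
element $i$ and greatest element $j$, ordered by inclusion. The simplicial
category $\jC(\Delta^k)$ has object set $[k]$, mapping spaces $NP_{i,j}$,
and composition given by union. Order-preserving maps $[k]\to[l]$ act by
direct image. The functor $\jC$ is the colimit-preserving extension of this
cosimplicial object to $\sSet$. The object set of $\jC(S)$ is $S_0$.

The next fact is due to Lurie \cite[proof of 2.2.5.1]{L}. For a treatment by
free categories like the one below, see \cite{RV2}.

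\begin{lemma}\label{le:C}
The functor $\jC$ is cellular.
\end{lemma}

\begin{proof}
An $n$-arrow of $\jC(\Delta^k)$ is a flag $W^0\subseteq\cdots\subseteq W^n$
in some $P_{i,j}$. It factors uniquely into flags whose smallest set has
exactly two elements: intersect it with the intervals between consecutive
elements of $W^0$. Thus $\jC(\Delta^k)_n$ is free on the graph $H$ with
vertex set $[k]$ whose edges are the flags with $|W^0|=2$. Degeneracies
preserve this condition.

For a face $\Delta^I$ of $\Delta^k$, the category $\jC(\Delta^I)_n$ is free
on the subgraph $H^I$ with vertex set $I$ whose edges satisfy
$W^n\subseteq I$. Since $\bd{k}$ is the colimit of the $\Delta^I$ over the
poset of nonempty proper subsets $I\subset[k]$, the category $\jC(\bd{k})_n$
is free on $\colim_I H^I$. Each vertex or edge of $H$ lies in $H^I$ for a
smallest $I$, so this colimit is just the union of the $H^I$ inside $H$.
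Hence $\jC(\bd{k})\to\jC(\Delta^k)$ is a free inclusion.
\end{proof}

\section{Necklaces}\label{se:necklaces}

Here we prove Theorem~\ref{th:colim}. The idea is to cut a chain of necklace
maps at every place where it can be cut. Each of the resulting pieces ends
in a single simplex, and a map from a simplex to $S$ is just an element of
some $S_d$.

\medskip

The simplices $\Delta^{n_i}$ of a necklace $T$ are its \dfn{beads}. The
\dfn{joints} of $T$ are $\alpha$, $\omega$ and the vertices where two beads
meet. The vertex set $V_T$ is linearly ordered. Consecutive vertices are
joined by an edge, so every map from $T$ to a necklace or a simplex
preserves the order. No edge of $T$ passes over a joint, and each joint
determines a decomposition $T=T^-\vee T^+$. The following facts are
familiar; compare \cite{BM}.

\begin{lemma}\label{le:joints}
Let $f\colon T\to R$ be a map of necklaces.
\begin{enumerate}
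\item[(a)] Every joint of $R$ is the image of a joint of $T$.
\item[(b)] Suppose that $v$ and $f(v)$ are joints, with corresponding
decompositions $T=T^-\vee T^+$ and $R=R^-\vee R^+$. Then $f=f^-\vee f^+$ for
unique maps of necklaces $f^\pm\colon T^\pm\to R^\pm$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consecutive joints of $T$ are joined by an edge, so their images form an
edge path from $\alpha$ to $\omega$ in $R$. Such a path visits every joint
of $R$, which proves (a). For (b), note that $R^-$ consists of all the
simplices of $R$ whose vertices are at most $f(v)$. As $f$ preserves the
order, it carries $T^-$ into $R^-$, and similarly $T^+$ into $R^+$.
\end{proof}

An \dfn{$n$-chain} is a sequence $\tau=(T_0\to\cdots\to T_n)$ of maps in
$\Nec$. Under the termwise wedge the $n$-chains form a monoid. Its unit is
the constant chain at $\Delta^0$. This is the only $n$-chain with
$T_0=\Delta^0$, because $\Delta^0$ is the only necklace with
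$\alpha=\omega$.

\begin{defn}
A \dfn{cut} of $\tau$ is a joint of $T_0$ whose image in every $T_i$ is a
joint. The vertices $\alpha$ and $\omega$ of $T_0$ are always cuts. We call
$\tau$ an \dfn{atom} if it has exactly two cuts.
\end{defn}

\begin{prop}\label{pr:atoms}\leavevmode
\begin{enumerate}
\item[(a)] Every $n$-chain is uniquely a wedge of atoms, the unit being the
empty wedge.
\item[(b)] The last necklace of an atom $\tau$ is a simplex
$\Delta^{d(\tau)}$, with $d(\tau)\geq0$.
\item[(c)] Inserting an identity map into an atom gives an atom.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{le:joints}(b), the decompositions $\tau=\tau^-\vee\tau^+$
correspond bijectively to the cuts of $\tau$. The cuts of $\tau^-\vee\tau^+$
are those of $\tau^-$ together with those of $\tau^+$. So a decomposition of
$\tau$ into non-unit factors consists of atoms precisely when it is obtained
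by splitting $\tau$ at all of its cuts. This proves (a).

By Lemma~\ref{le:joints}(a), a joint of $T_n$ lifts to a joint of $T_{n-1}$,
and so on down to $T_0$. It is therefore the image of a cut. If $\tau$ is an
atom, it follows that $T_n$ has no joints other than $\alpha$ and $\omega$.
This proves (b). Finally, inserting an identity does not change the cuts.
\end{proof}

\begin{ex}
The inclusion $\Delta^1\vee\Delta^1\to\Delta^2$ is an atom, and so is the map
$\sigma\colon\Delta^1\to\Delta^0$. The map
$\Delta^1\vee\Delta^1\vee\Delta^1\to\Delta^1\vee\Delta^1$ collapsing the
middle bead is the wedge $\mathrm{id}\vee\sigma\vee\mathrm{id}$ of three
atoms. Here two different cuts have the same image, which is why cuts are
recorded in $T_0$ rather than in $T_n$.
\end{ex}

For a simplicial set $S$, let $G_n(S)$ be the graph with vertex set $S_0$
and edge set
\[ \coprod_{\tau} S_{d(\tau)}, \]
where $\tau$ ranges over the $n$-chains that are atoms. The edge $(\tau,s)$
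goes from the first vertex of the simplex $s$ to the last. Note that $s$ may
be degenerate, and that the indexing set does not depend on $S$.

\begin{prop}\label{pr:free}
The category $\jCn(S)_n$ is the free category on $G_n(S)$, naturally in $S$.
\end{prop}

\begin{proof}
An $n$-arrow of $\jCn(S)$ is an $n$-chain $\tau$ together with a map
$s\colon T_n\to S$. If $\tau=\tau_1\vee\cdots\vee\tau_r$ is the
decomposition into atoms, then
$T_n=\Delta^{d(\tau_1)}\vee\cdots\vee\Delta^{d(\tau_r)}$. To give $s$ is
therefore to give simplices $s_i\in S_{d(\tau_i)}$, each ending where the
next begins (or, if $r=0$, to give a vertex). Thus the $n$-arrows are
exactly the paths in $G_n(S)$, and the wedge corresponds to concatenation of
paths.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:colim}]
Each functor $S\mapsto S_d$ preserves colimits, hence so does $G_n$. By
Proposition~\ref{pr:free} and \S\ref{se:free}, so does $\jCn$.

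If $A\subseteq S$, then $G_n(A)$ is a subgraph of $G_n(S)$. A degeneracy acts
on $(\tau,s)$ by inserting an identity into $\tau$, so it takes edges to
edges by Proposition~\ref{pr:atoms}(c). Hence $\jCn(A)\to\jCn(S)$ is a free
inclusion, and Lemma~\ref{le:free} applies.
\end{proof}

\section{Comparing the models for rigidification}\label{se:compare}

We now know that $\jCn$ and $\jC$ are both cellular, and it remains to
compare them on simplices. After doing so we apply the same argument to the
intermediate model $\jCh$ of \cite{DS1}.

\medskip

\begin{proof}[Proof of Theorem~\ref{th:main}]
For $i,j\in[k]$, consider the functor
\[ (\Nec\ovcat\Delta^k)_{i,j}\longrightarrow P_{i,j},\qquad
   (t\colon T\to\Delta^k)\longmapsto t(V_T). \]
These functors take wedges to unions and identities to identities, and they
commute with the action of maps $[k]\to[l]$. Their nerves therefore define
maps $\jCn(\Delta^k)\to\jC(\Delta^k)$ which are natural in $[k]$ and are the
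identity on objects. Both $\jCn$ and $\jC$ preserve colimits, so taking the
colimit over all $\Delta^k\to S$ gives a natural map
$\lambda_S\colon\jCn(S)\to\jC(S)$. It is again the identity on objects.

If $i>j$, then $(\Nec\ovcat\Delta^k)_{i,j}$ and $P_{i,j}$ are both empty. If
$i\leq j$, then both have terminal objects, namely the face
$\Delta^{\{i,i+1,\ldots,j\}}$ and its set of vertices, so both nerves are
contractible. Thus $\lambda$ is a weak equivalence at every $\Delta^k$. By
Lemma~\ref{le:compare} it is a weak equivalence at every $S$.
\end{proof}

\begin{remark}
By Theorem~\ref{th:colim}, the functor $\jCn$ has a right adjoint and
$\jCn(S)$ is always cofibrant. If one grants Lurie's theorem that $\jC$ is a
left Quillen equivalence from the Joyal model structure
\cite[Theorem 2.2.5.1]{L}, then Theorems~\ref{th:main} and~\ref{th:colim}
show that $\jCn$ is one too.
\end{remark}

\subsection{The homotopy colimit model}
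For a necklace $T$, put $Q(T)=\jC(T)(\alpha,\omega)$. Dugger and Spivak
define $\jCh(S)(a,b)$ as the homotopy colimit of $Q$ over
$(\Nec\ovcat S)_{a,b}$, formed as the diagonal of the simplicial
replacement. An $n$-arrow of $\jCh(S)$ is thus a triple $(\tau,s,u)$, where
$(\tau,s)$ is an $n$-arrow of $\jCn(S)$ and $u\in Q(T_0)_n$. Composition
uses the wedge, together with the maps
\[ \mu\colon Q(R)\times Q(T)\longrightarrow Q(T\vee R) \]
given by composing in $\jC(T\vee R)$. There are natural maps
\[ \jC(S)\xleftarrow{\ \varepsilon\ }\jCh(S)\xrightarrow{\ \pi\ }\jCn(S), \]
both the identity on objects. The map $\pi$ forgets $u$, and $\varepsilon$
pushes $u$ forward along the composite $T_0\to T_n\to S$.

\begin{thm}\label{th:hoc}
The maps $\varepsilon$ and $\pi$ are weak equivalences for every simplicial
set $S$.
\end{thm}

\begin{proof}
Since $\jC$ preserves colimits, $\jC(T)_n$ is free on the graph obtained by
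stringing together the graphs $H$ of the beads of $T$ (see the proof of
Lemma~\ref{le:C}). A path from $\alpha$ to $\omega$ in this graph is the same
as one such path in each bead. So composition identifies $Q(T)$ with the
product of the spaces $Q(B)$ over the beads $B$ of $T$. It follows that
$Q(T)$ is contractible and that $\mu$ is an isomorphism.

A levelwise Kan equivalence of bisimplicial sets induces a Kan equivalence
of diagonals \cite[\S IV.1]{GJ}. As each $Q(T)$ is contractible, this shows
that $\pi$ is a weak equivalence. In particular $\jCh(\Delta^k)(i,j)$ is
contractible for $i\leq j$ and empty otherwise, so $\varepsilon$ is a weak
equivalence at every $\Delta^k$.

Because $\mu$ is an isomorphism, the factorization of $(\tau,s)$ in
Proposition~\ref{pr:free} lifts uniquely to $(\tau,s,u)$. Hence $\jCh(S)_n$
is free on the graph with vertex set $S_0$ and edge set
$\coprod_\tau S_{d(\tau)}\times Q(T_0)_n$, where $\tau$ again ranges over
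the atoms. The proof of Theorem~\ref{th:colim} now applies unchanged and
shows that $\jCh$ is cellular. By Lemma~\ref{le:compare}, $\varepsilon$ is a
weak equivalence at every $S$.
\end{proof}

\appendix

\section{A postponed proof}\label{se:appendix}

We recall the standard argument that free inclusions are cofibrations.

\begin{proof}[Proof of Lemma~\ref{le:free}]
Let $\cA\subseteq\cB$ be free. Call an $n$-arrow \dfn{new} if it is an edge
of $G_n$ that does not lie in $\cA$. A degeneracy operator preserves the
length of paths and is undone by a face operator, so an arrow is new if and
only if its degeneracies are. By the Eilenberg--Zilber lemma, each new
$n$-arrow is therefore uniquely of the form $\sigma^*e$, where
$\sigma\colon[n]\to[p]$ is surjective and $e$ is a nondegenerate new
$p$-arrow. Call $p$ its \dfn{height}.

For $p\geq-1$, let $\cB^p_n\subseteq\cB_n$ be generated by all the objects,
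by $\cA_n$, and by the new arrows of height at most $p$. Degeneracies
preserve these subcategories, and $\cB^p_n=\cB_n$ for $n\leq p$. Any
simplicial operator takes a new arrow of height at most $p$ to a degeneracy
of an arrow of degree at most $p$. So the $\cB^p_n$ form a simplicial
subcategory $\cB^p$, and $\cB$ is the union of the $\cB^p$.

The category $\cB^{-1}$ is obtained from $\cA$ by adjoining objects. For
$p\geq0$, the nondegenerate new $p$-arrows $e$ give a square
\[
\begin{CD}
\coprod_e U(\bd{p}) @>>> \cB^{p-1}\\
@VVV @VVV\\
\coprod_e U(\Delta^p) @>>> \cB^p.
\end{CD}
\]
In degree $n$, both vertical maps freely adjoin one arrow $\sigma^*e$ for
each $e$ and each surjection $\sigma\colon[n]\to[p]$. The square is
therefore a pushout, and $\cA\to\cB$ is a countable composite of
cofibrations.
\end{proof}

\end{document}
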